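# Counting support points for nonlinear models: Complete classes and a quadratic law under parameter uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete class results, such as those in [*Ann. Statist.* **40** (2012) 1665–1681], show that few support points are needed when the parameter values of a nonlinear model are fixed in advance. We determine how many are needed when a location parameter is only known to lie in $[-A,A]$. For logistic regression with unit slope, the smallest complete class requires a number of points of exact order $e^{A/2}$. For a class of multiparameter models that includes logistic regression, the Bayesian optimal design has a number of points of exact order $A^2$. This holds for every positive analytic prior shape and for the $D$-, $A$- and $\Phi_q$-criteria. For the logistic model with known unit slope, the Bayesian $D$-optimal design has asymptotically $A^2/(4\pi^2)$ points, and the maximin design has twice as many.

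*AMS subject classifications.* Primary 62K05; secondary 62J12.

*Key words and phrases.* Bayesian design, complete class, Loewner ordering, maximin design, support points.

## 1. Introduction

The search for an optimal design in a nonlinear model usually starts with a bound on the number of support points, since this reduces the problem to finitely many variables. For polynomial regression the bound is due to de la Garza (1954). Yang and Stufken (2009), Yang (2010), Dette and Melas (2011) and Yang and Stufken (2012) carried it over to many nonlinear models by identifying complete classes. Every design is matched or improved, under the Loewner ordering, by a design with few points, often no more than there are parameters. Later contributions include Dette and Schorning (2013), Hu, Yang and Stufken (2015) and Dette, Liu and Yue (2020).

These results compare designs at a single value of the parameters, and the improving design depends on that value. Since the parameters are unknown, one often prefers to average the criterion over a prior, or to maximize its minimum over a range; see Chaloner and Larntz (1989), Sitter (1992) and Chaloner and Verdinelli (1995). Much less is known about the support of such designs. Chaloner (1993) gave conditions for one point to suffice when the prior is narrow, and Carathéodory's theorem gives a bound when the prior has finite support. Braess and Dette (2007) proved the long-observed fact that the number of points becomes arbitrarily large as the range widens. To our knowledge, its rate of growth has not been determined for the models in common use.

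We answer this question for models in which a location parameter ranges over $[-A,A]$. The answer depends on the model through one number, the distance $\sigma$ from the real axis to the nearest complex singularity of the information matrix.

First, the designs with $O(e^{\pi A/(2\sigma)})$ points form a complete class for all parameter values at once. For logistic regression this order cannot be improved. Second, when the singularities are poles and the prior has a fixed shape, the Bayesian optimal design has at least $(1-o(1))A^2/(4\sigma^2)$ and at most $O(A^2)$ points. The support therefore grows much faster than the interval that it has to cover. Third, the constant $1/(4\sigma^2)$ is attained in the logistic model with known slope. There the maximin design needs asymptotically twice as many points, which quantifies an observation of Braess and Dette (2007).

Counting support points through the zeros of an analytic function is a known device; see Dytso et al. (2020) and Polyanskiy and Wu (2020). It is enough for our exponential upper bound. The closest relative of the quadratic law concerns the amplitude-constrained Gaussian channel, where the relevant order is $A^{4/3}$; see Firdaus, Barletta and Dytso (2026) and the preprints arXiv:2612.08808 and arXiv:2612.10235. That problem has a scalar kernel without poles. Our approach uses the poles to turn the equivalence theorem into a differential equation. The slope of the density of support points then turns out to be proportional to a winding number, which is both monotone and odd.

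Section 2 introduces the setting, and Section 3 contains the main results. They are applied to specific models in Section 4, and Section 5 discusses what remains open. The analytic tools are proved in the Appendix.

## 2. Information matrix and approximate designs

Consider a model with one regression variable $x$, in which an observation has information matrix $W(x-\theta)$ for the full parameter vector. The location parameter $\theta$ is only known to lie in $I=[-A,A]$, where $A\ge1$. A scale parameter is brought to this form by taking logarithms. If the a priori values of the other parameters range over a finite set, we take $W$ to be block diagonal, with one block for each value.

The design region $\mathcal X$ is any closed interval containing $I$, possibly unbounded. An approximate design is a probability measure $\xi$ on $\mathcal X$, with information matrix
$$M(\xi,\theta)=\int W(x-\theta)\,d\xi(x).\tag{2.1}$$
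We use the same notation for measures of any mass.

A design $\xi^*$ *dominates* $\xi$ if $M(\xi^*,\theta)\ge M(\xi,\theta)$ for all $\theta\in I$. Let $N_c(A)$ be the smallest $N$ such that every design is dominated by one with at most $N$ support points. These designs then form a complete class for all priors on $I$ and all criteria that respect the Loewner ordering.

Throughout, $c$ and $C$ are positive constants that do not depend on $A$. We write $z=x+iy$, $\langle X,Y\rangle=\operatorname{tr}(XY)$ and $d(x)=A-|x|$. The following assumptions will be used.

(i) For real $t$, $W(t)$ is real, symmetric and nonnegative definite. For each $v\ne0$, the function $v^TW(t)v$ has finitely many real zeros.

(ii) $W$ is holomorphic for $|\operatorname{Im}t|<\sigma$, and there $|W(t)|\le Ce^{-c|\operatorname{Re}t|}(\sigma-|\operatorname{Im}t|)^{-C}$.

(iii) $W$ extends meromorphically to $|\operatorname{Im}t|<3\sigma$, with finitely many poles and with $|W(t)|\le Ce^{-c|\operatorname{Re}t|}$ for large $|\operatorname{Re}t|$. Its poles on the lines $\operatorname{Im}t=\pm\sigma$ are exactly $\pm i\sigma$, and they have order $r\ge2$.

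(iv) The Fourier transform of $W$ is not the zero matrix at any real frequency.

By (ii) and (iv), a measure with uniformly bounded mass on unit intervals is determined by the values of (2.1) on any interval.

A *criterion* is a real analytic function $\phi$ on the positive definite matrices with the block form of $W$. We require that its Hessian is negative definite, that it tends to $-\infty$ at singular matrices, and that its gradient is positive definite and homogeneous of degree $-1-q$ for some $q\ge0$. Examples are $\log\det M$, $-\operatorname{tr}M^{-q}$ with $q>0$, and $-\operatorname{tr}(KM^{-1})$ with $K>0$, as well as weighted sums of any one of these over the blocks.

The prior density on $I$ is proportional to $\rho_A(\theta)=\rho(\theta/A)$, where $\rho$ is a fixed positive real analytic function on $[-1,1]$. Uniform, truncated normal and truncated exponential shapes are included. A design is *Bayesian optimal* if it maximizes
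$$\int_I\phi(M(\xi,\theta))\,\rho_A(\theta)\,d\theta.\tag{2.2}$$

## 3. Main results

The complete class result rests on the following form of duality.

**Lemma 1.** *Assume* (i) *and* (ii), *and let $H$ be a continuous symmetric matrix function on $I$. Among the measures on $\mathcal X$ with $M(\xi,\cdot)\ge H$ on $I$, there is one of least mass. For any such $\xi$ there is a measure $\Pi$ on $I$, with nonnegative definite values, such that*
$$u(x)=1-\int_I\langle W(x-\theta),d\Pi(\theta)\rangle$$
*is nonnegative on $\mathcal X$ and vanishes on the support of $\xi$. Moreover, $\int\langle M(\xi,\cdot)-H,d\Pi\rangle=0$, and $\operatorname{tr}\Pi(J)\le C$ for every unit interval $J\subset I$.*

*Proof.* By (i), $\int_JW(x-\theta)\,dx\ge c\,\mathrm{Id}$ for $\theta\in J$. Hence a large multiple of Lebesgue measure on $I$ is strictly feasible. A minimizer exists by vague compactness.

The Lagrange multiplier theorem [Luenberger (1969), Section 8.3] gives $\Pi$ with the stated complementary slackness, such that $\xi$ minimizes $\int u\,d\xi$ over all finite measures on $\mathcal X$. This gives the claims about $u$. Integrating $u\ge0$ over $J$ gives the bound on $\Pi(J)$. ∎

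**Theorem 1.** *Under* (i) *and* (ii), *the designs with at most $Ce^{\pi A/(2\sigma)}$ support points form a complete class.*

*Proof.* Apply Lemma 1 with $H$ equal to the information matrix of a given design. The minimizer has mass in $(0,1]$, so after normalization it dominates that design. It remains to count the real zeros of $u$.

The bound on $\Pi$ gives $|u(z)|\le C(\sigma-|y|)^{-C}$. It also gives $u(x)\ge1/2$ for real $|x|\ge x_*=A+C$. Put $\zeta=\exp\{\pi(z-x_*)/(2\sigma)\}$. At $\zeta=1+Re^{i\alpha}$, with $R<1$ and $|\alpha|\le\pi$, we have $\sigma-|y|\ge\sigma(1-|\alpha|/\pi)$. The means of $\log|u|$ over these circles are therefore bounded above.

By Jensen's formula, the zeros $\zeta_j\in(0,1)$ satisfy $\sum_j\zeta_j\le-\sum_j\log(1-\zeta_j)\le C$. Every zero in $[0,x_*)$ has $\zeta_j\ge e^{-\pi x_*/(2\sigma)}$, which bounds their number. Negative zeros are treated in the same way. ∎

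For the rest of this section we assume (i)–(iv). Define
$$M_0=\int W(t)\,dt,\qquad G_0=\nabla\phi(M_0),\qquad\kappa=\langle G_0,M_0\rangle,\qquad s=\rho_A^{1/(1+q)},$$
so that $\rho_A\nabla\phi(sM_0)=G_0$.

A *bulk sequence* is a sequence of pairs $(A_n,x_n)$ for which $d(x_n)\to\infty$ and $x_n/A_n$ converges. Along such a sequence we translate all measures and functions so that $x_n$ becomes the origin, suppress $n$, and write $s_0=\lim s(x_n)$. By passing to subsequences, an error that tends to zero along every bulk sequence tends to zero as $d(x)\to\infty$, uniformly in $A$.

**Lemma 2.** *For large $A$ the Bayesian optimal design is unique and has finite support. A positive multiple $\xi$ of it has the following properties, where*
$$M=M(\xi,\cdot),\qquad G=\rho_A\nabla\phi(M),\qquad u(x)=\kappa-\int_I\langle W(x-\theta),G(\theta)\rangle\,d\theta.$$

(a) *The mass of $\xi$ in any unit interval is at most $C$, and $c\,\mathrm{Id}\le M\le C\,\mathrm{Id}$ on $I$.*

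(b) *The function $u$ is nonnegative on $\mathcal X$ and vanishes on the support of $\xi$. Also, $u(x)\ge\kappa/2$ for $|x|\ge A+C$.*

(c) *Along a bulk sequence, $\xi\to s_0\,dx$ vaguely. Consequently $M\to s_0M_0$ and $G\to G_0$ locally uniformly for $|\operatorname{Im}\theta|<\sigma$, and $u\to0$ locally uniformly on the real axis.*

*Proof.* We minimize $\kappa\xi(\mathcal X)-\int_I\rho_A\phi(M)\,d\theta$ over all finite measures. Up to a constant, this functional equals
$$\mathcal E(\xi)=\int_Ih\,d\theta+\int_{\mathbb R\setminus I}\langle G_0,M\rangle\,d\theta,$$
where, with $e=M-sM_0$,
$$h=\rho_A\{\phi(sM_0)-\phi(M)\}+\langle G_0,e\rangle\ge c\min(|e|^2,|e|).\tag{3.1}$$
The inequality holds because $h$ is convex in $e$ and has a nondegenerate minimum at $0$.

Thus $\mathcal E$ is coercive and vaguely lower semicontinuous, and a minimizer $\xi$ exists. By the homogeneity of $\nabla\phi$, its normalization maximizes (2.2). Strict concavity determines $M$ on $I$, and hence determines the design.

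For the measure $s(x)\,dx$ on $I$, we have $M\ge c\,\mathrm{Id}$ and $|e|\le C(A^{-1}+e^{-cd(\theta)})$ on $I$, while $M$ decays exponentially outside $I$. Comparison with this measure gives
$$\mathcal E(\xi)\le C.\tag{3.2}$$
It follows that $c\,\xi(J)\le\int_J\operatorname{tr}M\,d\theta\le C$ for every unit interval $J$, so that $M$ is bounded.

Suppose that $M(\theta_n)$ tends to a singular matrix, where $|\theta_n|\le A_n\to\infty$. Translate $\theta_n$ to $0$ and take a vague limit of $\xi$. By (i) the limit has finite support, so its information matrix tends to $0$ at $\pm\infty$. This contradicts (3.1) and (3.2) on a half-line, and (a) follows.

Varying $\xi$ by point masses and by scalar multiples gives the first claim in (b). The second holds because $G$ is bounded. Since $u$ is analytic, the support is finite.

For (c), let $\xi$, $M$, $G$ and $u$ now denote limits along a subsequence, and put $\nu=\xi-s_0\,dx$. By (3.2), both $e$ and $G-G_0$ are in $L^2(\mathbb R)$. With $\chi_R(x)=(1-|x|/R)_+$, part (b) gives
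$$0\ge\int\chi_Ru\,d\nu=-\int\Big\langle\int W(x-\theta)\chi_R(x)\,d\nu(x),\,G(\theta)-G_0\Big\rangle d\theta.$$
The inner integral differs from $\chi_R(\theta)e(\theta)$ by at most $CR^{-1}e^{-c(|\theta|-R)_+}$, and this tends to $0$ in $L^2$ as $R\to\infty$. Hence $\int\langle e,G-G_0\rangle\,d\theta\ge0$. By strict concavity the integrand is negative wherever $e\ne0$. Thus $e=0$, and so $\nu=0$. ∎

We measure the smallness of $u$ near a real point $t$ by the number $\lambda(t)$ defined through
$$\iint_Q\log|u(t+z)|\,dx\,dy=\lambda(t)\iint_Q(|y|-2\sigma)\,dx\,dy,\qquad Q=\{|x|\le1,\ |y|\le\sigma/2\}.\tag{3.3}$$
Along a bulk sequence we write $\lambda=\lambda(x_n)$.

We also need analytic capacity, denoted by $\operatorname{cap}$, and the following published facts about it.

(C1) A continuum $E$ has $\operatorname{cap}E\ge\operatorname{diam}(E)/4$. Analytic capacity is at most logarithmic capacity, and $\operatorname{area}(E)\le\pi(\operatorname{cap}E)^2$.

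(C2) For Borel sets, $\operatorname{cap}(E\cup E')\le C(\operatorname{cap}E+\operatorname{cap}E')$.

(C3) For any points $z_1,\dots,z_N$ and any $t>0$, $\operatorname{cap}\{z:|\sum_l(z-z_l)^{-1}|>t\}\le CN/t$.

The first is classical. For the other two, see Tolsa (2003) and Tolsa (2014), Chapters 4 and 6. We say that $g_n\to g$ *in capacity* on a set if $\operatorname{cap}\{z\in K:|g_n-g|\ge\varepsilon\}\to0$ for every compact subset $K$ and every $\varepsilon>0$.

Finally, put $b(z)=u(z)u(z-2i\sigma)$. By Proposition 1 in the Appendix, along a bulk sequence $b$ is eventually holomorphic on any compact subset of $0<y<2\sigma$. Note that $b(x+i\sigma)=|u(x+i\sigma)|^2$.

**Lemma 3.** *There are constants $\delta\in(0,\sigma/32)$ and $D_0$, and the following functions. For each $t$ with $d(t)\ge D_0$, a function $f_t$ is holomorphic for $|x-t|<4$, $|y|<8\delta$. A function $F$ is continuous for $d(x)\ge D_0$, has period $2i\sigma$, and satisfies*
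$$F(\bar z)=\overline{F(z)},\qquad F(x)\ge0,\qquad F=-b\quad\text{for }3\delta\le y\le2\sigma-3\delta.\tag{3.4}$$
*Along a bulk sequence, with $f=f_{x_n}$, they have these properties.*

(a) *$\lambda\to\infty$, and $\lambda^{-1}\log|u|\to|y|-2\sigma$ in $L^1_{\rm loc}(|y|<2\sigma)$. Also, $\lambda(x_n+t)/\lambda\to1$ uniformly for bounded $t$, and the number of support points in $[x_n,x_n+1]$ is $(1+o(1))\lambda/(2\pi)$.*

(b) *Both $\lambda^{-1}\log|f|$ and $\lambda^{-1}\log|b|$ tend to $-2\sigma$ in $L^1_{\rm loc}$.*

(c) *$F/f\to1$ in capacity for $|y|\le4\delta$, and $F/(-b)\to1$ in capacity for $\delta\le y\le2\sigma-\delta$.*

(d) *If $f$ has no zeros for $|x|<2$, $|y|<7\delta/2$, then $F/f\to1$ uniformly for $|x|\le3/2$, $|y|\le3\delta$.*

*Proof.* With $y_0$, $k$, $\tau$ and $a_t$ as in the Appendix, take $\delta=y_0/8$ and $f_t=\tau s(t)^{-2}\lambda(t)^ka_t$. For $0\le y\le\sigma$, let
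$$F(z)=(1-\chi(y))f_x(z)-\chi(y)b(z),$$
where $\chi$ is $0$ for $y\le2\delta$, is $1$ for $y\ge3\delta$, and is linear in between. This function is nonnegative for $y=0$ and real for $y=\sigma$. It therefore extends by reflection and periodicity, and (3.4) holds because $b(\bar z+2i\sigma)=\overline{b(z)}$.

Parts (a) and (b) follow from Propositions 2 and 4(a). Parts (c) and (d) follow from the remaining statements of Proposition 4. ∎

We can now prove the quadratic law.

**Theorem 2.** *Under* (i)–(iv), *the number $N_B(A)$ of support points of the Bayesian optimal design satisfies*
$$(1-o(1))\frac{A^2}{4\sigma^2}\le N_B(A)\le CA^2\qquad\text{as }A\to\infty.$$
*More precisely, uniformly in $x\in I$, the number of support points in $[x,x+1]$ lies between $d(x)/(4\sigma^2)-o(A)$ and $C(1+d(x))$.*

*Proof.* The function $u$ is bounded for $|y|\le3\sigma/4$, and it is at least $\kappa/2$ at $\pm(A+C)$. A normal family argument shows that, within any fixed distance of $\pm A$, both $\lambda(x)$ and the number of zeros of $u$ are bounded.

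Put $x_j=-A+j$ and $\lambda_j=\lambda(x_j)$. We consider those $j$ with $d(x_j)\ge D$, where $D\ge D_0+4$ is a large constant, and we regard $F$ as a function on a part of the cylinder $\mathbb C/2i\sigma\mathbb Z$.

*Step 1: Winding numbers.* To each $j$ we attach two rectangles, each with a holomorphic function $g$:
$$\{|x-x_j|\le3,\ |y|\le4\delta\}\ \text{ with }g=f_{x_j},\qquad\{|x-x_j|\le3,\ \delta\le y\le2\sigma-\delta\}\ \text{ with }g=-b.$$
Let $E$ be the union, over all rectangles, of the subsets on which $|F-g|\ge|g|/2$. This compact set contains the zeros of $F$ and of $g$ in each rectangle. By Lemma 3(c), (C1) and (C2), all components of $E$ have diameter less than $\eta=\min(\delta/2,1/8)$ when $D$ is large.

Consequently there is a simple polygonal arc that avoids $E$ and crosses the rectangle $|x-x_j|<1/4$, $|y|\le4\delta$ from bottom to top. For $4\delta<y<2\sigma-4\delta$, the set $E$ consists of the finitely many zeros of $b$. After a small change of its endpoints, we can thus close the arc by a straight segment that also avoids $E$. This gives a curve $\Gamma_j$ going once around the cylinder. Let $2\pi n_j$ be the increase of $\arg F$ along $\Gamma_j$.

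Cover $E$ by a fine grid and fill the holes. This encloses $E$ in the interiors of finitely many disjoint Jordan polygons of diameter less than $\eta$ that miss all $\Gamma_j$. Each polygon between two of these curves lies in one of the rectangles, and $|F-g|<|g|/2$ on its boundary. The winding number of $F$ on that boundary is therefore the number of zeros of $g$ inside. Since $n_{j+1}-n_j$ is the sum of these numbers over the polygons between $\Gamma_j$ and $\Gamma_{j+1}$,
$$n_j\le n_{j+1}.\tag{3.5}$$

Next, $n_j=o(\lambda_j)$ as $d(x_j)\to\infty$. Along the arc, the increases of $\arg F$ and $\arg f_{x_j}$ differ by $O(1)$. Factor $f_{x_j}$ as in Proposition 3(a), using Lemma 3(b). The exponential factor contributes $o(\lambda_j)$. Each of the $o(\lambda_j)$ linear factors contributes $O(1)$, because three segments close the arc to a Jordan curve. The same argument applies to $b$ along the straight part of $\Gamma_j$.

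Fix $D$ so large that $|n_j|\le\lambda_j$, and that the errors in Lemma 3(a), (d) and in (3.7) below are small. At the first and last index, $\lambda_j$ is bounded. By (3.5),
$$|n_j|\le C\qquad\text{for all }j.\tag{3.6}$$

*Step 2: Growth of $\lambda$.* Call $j$ *regular* if, within $|x-x_j|<2$, the function $f_{x_j}$ has no zeros with $|y|<7\delta/2$ and $b$ has none with $2\delta<y<2\sigma-2\delta$. A zero of either kind lies in a polygon that is contained in the corresponding rectangle, and so it forces $n_{j+3}>n_{j-3}$. By (3.6), all but a bounded number of indices are regular.

Let $j$ be regular. By Lemma 3(d), $F$ has no zeros for $|x-x_j|\le3/2$. Hence $n_j$ is also its winding number along each vertical circle there. By (3.4), $F(x)>0$ and $F(x+i\sigma)<0$, and the two halves of the circle contribute equally. Therefore *$n_j$ is odd*.

Put $\psi(x)=\int_{-\sigma}^{\sigma}\log|F(x+iy)|\,dy$. For $x_j\le x\le x_{j+1}$,
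$$\psi(x)=\int_{-3\delta}^{3\delta}\log|f_{x_j}|\,dy+\int_{3\delta}^{2\sigma-3\delta}\log|b|\,dy+o(1).$$
By the Cauchy–Riemann equations, the $x$-derivative of the two integrals is the total increase of the two arguments, which is $2\pi n_j+o(1)$. In the absence of zeros, the convergence in Lemma 3(b) is uniform. Thus
$$\psi(x_{j+1})-\psi(x_j)=2\pi n_j+o(1),\qquad\psi(x)=-4\sigma^2\lambda(x)(1+o(1))\quad(x_j\le x\le x_{j+1}).\tag{3.7}$$

Sum (3.7) over each run of regular indices. At the boundedly many other indices, use $\lambda_{j+1}=(1+o(1))\lambda_j$. Starting from either end, we obtain first $\lambda_j\le Cd(x_j)$, and then
$$\lambda_{j_2}-\lambda_{j_1}=-\frac{\pi}{2\sigma^2}\sum_{j_1\le j<j_2}n_j+o(j_2).\tag{3.8}$$
The error term refers to $\min\{d(x_{j_1}),d(x_{j_2})\}\to\infty$ and is uniform in $A$.

*Step 3: Counting.* The upper bounds follow from $\lambda_j\le Cd(x_j)$ and Lemma 3(a).

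For the lower bounds, consider the indices with $d(x_l)\ge\sqrt A$. If $n_l<0$, then $n_j\le-1$ for all $j\le l$. If $n_l\ge0$, then $n_j\ge1$ for all regular $j\ge l$, by oddness. Apply (3.8) between $l$ and the first or the last of these indices, respectively. In both cases
$$\lambda_l\ge\frac{\pi}{2\sigma^2}d(x_l)-o(A).$$
Lemma 3(a) gives the local lower bound, and $\int_Id(x)\,dx=A^2$ gives the total. ∎

## 4. Applications

Write $\ell(t)=1/(1+e^{-t})$ and $w(t)=\ell'(t)=1/(4\cosh^2(t/2))$. Both have period $2\pi i$. The function $w$ has double poles at the odd multiples of $i\pi$, and its Fourier transform $\pi\omega/\sinh(\pi\omega)$ is positive.

### 4.1. Logistic regression with unknown slope

For a binary response with success probability $\ell(\beta(x-\theta))$, the information matrix for $(\theta,\beta)$ is $W_\beta(x-\theta)$, where
$$W_\beta(t)=w(\beta t)\begin{pmatrix}\beta^2&-\beta t\\-\beta t&t^2\end{pmatrix}.\tag{4.1}$$
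Assumptions (i)–(iv) hold with $\sigma=\pi/\beta$ and $r=2$.

**Theorem 3.** *For model* (4.1), *let $\beta$ range over a compact set $\mathcal B\subset(0,\infty)$ with largest element $\beta_*$.*

(a) *For domination on $I\times\mathcal B$, we have $ce^{\beta_*A/2}\le N_c(A)\le Ce^{\beta_*A/2}$.*

(b) *If $\mathcal B$ is finite and $\beta$ has an independent prior with support $\mathcal B$, then*
$$(1-o(1))\Big(\frac{\beta_*A}{2\pi}\Big)^2\le N_B(A)\le CA^2.$$

*Proof.* Part (b) is Theorem 2. The upper bound in (a) is Theorem 1. Its proof is unchanged when $\Pi$ is a measure on $I\times\mathcal B$, since all estimates are uniform in $\beta$.

For the lower bound, rescale so that $\beta_*=1$, and let $A$ be large. We construct a continuous $g>0$ on $I$ for which
$$u(x)=1-\int_Iw(x-\theta)g(\theta)\,d\theta$$
is nonnegative and has $N\ge ce^{A/2}$ zeros in $I$.

This suffices. Let $\xi$ have these zeros as its support, and let $\xi'$ dominate $\xi$. The first diagonal entries give $w*\xi'\ge w*\xi$ on $I$, so that $0\le\int u\,d\xi'\le\int u\,d\xi=0$. Hence $w*\xi'=w*\xi$ on $I$, and $\xi'=\xi$.

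Consider the cylinder $\mathbb C/2\pi i\mathbb Z$, completed by the points $\pm\infty$ and slit along $I+i\pi$. The function
$$\zeta(z)=\bigg(\frac{\cosh((z+A)/2)}{\cosh((z-A)/2)}\bigg)^{1/2}$$
maps it conformally onto the right half-plane. Choose a set of $N$ points $\zeta_j\in[1/2,2]$ that is invariant under inversion, and put
$$B(z)=\prod_{j=1}^N\bigg(\frac{\zeta-\zeta_j}{\zeta+\zeta_j}\bigg)^2,\qquad T(z)=\ell(z-A)+\ell(-z-A)=1-\int_Iw(z-\theta)\,d\theta.$$
Then $B$ has $N$ double zeros in $I$ and a common value $B_\infty>0$ at $\pm\infty$. Also $|B-1|\le CN\min(|\zeta|,|\zeta|^{-1})$.

At the point $\theta+i\pi$ of the slit, with $d=d(\theta)$,
$$|T|\le\frac2{e^d-1},\qquad\min(|\zeta|,|\zeta|^{-1})^2=\frac{\sinh(d/2)}{\sinh(A-d/2)}\le Ce^{-A}(e^d-1).$$
At the ends of the slit, $T(B-1)$ has at most inverse square root singularities. Cauchy's formula in the variable $e^z$ therefore gives
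$$T(B-1)=B_\infty-1+\int_I\ell(z-\theta)\chi(\theta)\,d\theta,\qquad|\chi|\le CNe^{-A/2}(e^d-1)^{-1/2},$$
with $\chi$ real. Letting $z\to+\infty$ shows that $\int_I\chi=0$.

Integration by parts now shows that $u=TB/B_\infty$ has the required form, with $g(\theta)=(1-\int_{-A}^\theta\chi)/B_\infty$. Since $\int_I|\chi|\le CNe^{-A/2}$, this function is positive when $N=\lfloor ce^{A/2}\rfloor$ and $c$ is small. ∎

### 4.2. Logistic regression with known slope

Now let $W=w$, $\phi=\log$ and $\mathcal X=\mathbb R$. A maximin design maximizes $\min_{\theta\in I}M(\xi,\theta)$. Standardization makes no difference, since the locally optimal information is always $1/4$. For this model both constants can be found.

**Theorem 4.** *For the logistic model with known unit slope, the following hold as $A\to\infty$.*

(a) *For every prior shape $\rho$, $N_B(A)=(1+o(1))A^2/(4\pi^2)$. The number of support points in $[x,x+1]$ is $(A-|x|)/(4\pi^2)+o(A)$, uniformly in $x\in I$.*

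(b) *The number $N$ of support points of a maximin design satisfies*
$$\frac{A^2}{2\pi^2}-1\le N\le\frac{A^2}{2\pi^2}+O(A\log A).$$

*Proof.* (a) Here $\sigma=\pi$, $\kappa=G_0=1$ and $G=\rho_A/M$. Put $Q(z)=-u(z)M(z+i\pi)$. The double zeros of $u$ cancel the poles of $M(z+i\pi)$, and $Q\ge0$ on the real axis.

Let $\nu$ be the distributional derivative of $G1_I$, so that $u(z)=1-\int\ell(z-\theta)\,d\nu(\theta)$. Then
$$Q(z)-\int\ell(z-\theta)M(\theta)\,d\nu(\theta)=-M(z+i\pi)+\int\ell(z-\theta)\{M(z+i\pi)-M(\theta)\}\,d\nu(\theta).$$
On the completed cylinder, the left side is holomorphic off the slit $I+i\pi$, and the right side is holomorphic near it. Both are therefore constant, and their value at $-\infty$ is $0$. Hence
$$Q(x)=\rho(-1)\ell(x+A)-\rho(1)\ell(x-A)+\int_I\ell(x-\theta)\rho_A(\log G)'\,d\theta.$$

Move $-A$ to the origin, and let $A\to\infty$ along a subsequence on which $\xi$ converges vaguely. By Lemma 2(a) and an integration by parts, the limits satisfy
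$$Z(x):=u(x)+\frac{Q(x)}{\rho(-1)}=\ell(-x)+(1-\log G(0))\ell(x)-\int_0^\infty w(x-\theta)\chi(\theta)\,d\theta,$$
where $\chi=G-1-\log G\ge0$.

For finite $A$ we have $|Q|\le C|u|/y^2$ near the real axis. Lemma 3(a) and the submean inequality for $\log|Q|$ give
$$u(x)+Q(x)\le\exp\{-(2\pi-o(1))\lambda(x)\}\qquad\text{as }d(x)\to\infty.\tag{4.2}$$
Thus $Z(x)\to0$ as $x\to\infty$. By Lemma 2(c), also $\chi(x)\to0$, and so $\log G(0)=1$.

Multiplying $Z\ge0$ by $e^x$ and applying Fatou's lemma gives $\int_0^\infty e^\theta\chi\,d\theta\le1$. Since $w(x-\theta)\le e^\theta w(x)$ for $\theta\ge0$,
$$Z(x)\ge\ell(-x)-w(x)=(1+e^x)^{-2}.$$
This holds for every subsequential limit. Together with (4.2), it shows that $\lambda_L\le5L/(4\pi)$ for each large fixed integer $L$ and all sufficiently large $A$.

If $n_L\le-2$, then $n_j\le-3$ for all regular $j\le L$. Formula (3.8) with $j_1=\lfloor\sqrt L\rfloor$ would then give $\lambda_L\ge(3-o(1))L/(2\pi)$, which is impossible for large $L$. So $n_j\ge-1$ for $j\ge L$, and (3.8) gives $\lambda_j\le(A+x_j)/(2\pi)+o(A)$. By reflection, the same bound holds with $A-x_j$. These upper bounds match the lower bound in Theorem 2.

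(b) A multiple $\xi$ of the maximin design has least mass subject to $M\ge1$ on $I$. Take $\Pi$ and $u=1-w*\Pi$ from Lemma 1. The function $v=w*\xi-1$ is nonnegative on $I$ and vanishes on the support of $\Pi$. Both measures have mass $O(A)$, and both have finite support by analyticity. Their supports lie in $I$, since $u$ is strictly monotone on either side of $I$.

The function $R(z)=-u(z)v(z+i\pi)$ is rational in $e^z$ and equals $1$ at $\pm\infty$. Zeros of each factor cancel the poles of the other, except possibly for simple poles at $\pm A+i\pi$. Therefore
$$R(z)=\frac{\cosh z+\alpha}{\cosh z+\cosh A}.$$
Since $R\ge0$ on the real axis and $R\le0$ on $(-A,A)+i\pi$, we have $|\alpha|\le1$.

We use the formula
$$\int_{\mathbb R}\log\frac{\cosh x+\cosh a}{\cosh x+1}\,dx=a^2\qquad(a\in\mathbb R\text{ or }a\in i[-\pi,\pi]),\tag{4.3}$$
which follows by differentiation in $a$. It shows that $-\int\log R\,dx$ lies between $A^2$ and $A^2+\pi^2$. Put
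$$\Lambda_u=\int\log u(x+i\pi)\,dx,\qquad\Lambda_v=\int\log\{-v(x+i\pi)\}\,dx.$$

Factor $u$ as a rational function of $e^z$. It has equally many zeros and poles, and all poles lie on $y=\pi$. Applying (4.3) to each factor gives
$$\sum_l(\pi^2-\pi|\operatorname{Im}z_l|)=\Lambda_u-\int\log u(x)\,dx=\Lambda_u+\Lambda_v-\int\log R\,dx,\tag{4.4}$$
where the $z_l$ are the zeros of $u$ in $-\pi<y\le\pi$. The support points account for $2N$ real zeros. Any others are zeros of $R$, so there are at most two of them. The left side of (4.4) thus lies between $2\pi^2N$ and $2\pi^2(N+1)$, and $\Pi$ has at most $N+1$ atoms.

The integrands of $\Lambda_u$ and $\Lambda_v$ both have the form $\log(1+\sum_jX_j)$, with at most $N+1$ terms
$$X_j=\frac{\omega_j}{4\sinh^2((x-t_j)/2)},\qquad t_j\in I,\qquad\omega_j>0,\qquad\sum_j\omega_j\le CA.$$
They are nonnegative, which gives the lower bound on $N$.

They are also at most $4\log(1+\sum_jX_j^{1/4})$. By Jensen's inequality, their integrals over $[-2A,2A]$ are $O(A\log(N+2))$, and the remaining tails are $O(1)$. Hence $N\le A^2/(2\pi^2)+CA\log(N+2)$, which gives the upper bound. ∎

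### 4.3. Sigmoid Emax and exponential decay models

Consider homoscedastic normal errors and a sigmoid Emax model with known asymptotes. In terms of the log dose $x$, the mean is $\ell(\beta(x-\theta))$. The information matrix is (4.1) with $w$ replaced by $w^2$, whose Fourier transform $\pi\omega(1+\omega^2)/(6\sinh\pi\omega)$ is positive. Theorems 1 and 2 apply with $\sigma=\pi/\beta$ and $r=4$.

For the mean $e^{-\gamma t}$ with $\gamma\in[1,B]$, studied by Braess and Dette (2007), take $x=\log t$ and $\theta=-\log\gamma$. Then $W(v)=\exp(2v-2e^v)$ satisfies (i) and (ii) with $\sigma=\pi/2$, and $2A=\log B$. By Theorem 1, on any time interval containing $[1/B,1]$, the designs with $O(\sqrt B)$ points form a complete class as $B\to\infty$.

## 5. Discussion

For the logistic model with known slope, the effect of parameter uncertainty can now be stated in full. One point suffices at a fixed parameter value. About $A^2/(4\pi^2)$ points are needed for a prior of fixed analytic shape, and about $A^2/(2\pi^2)$ for the maximin criterion. A number of order $e^{A/2}$ is needed to cover all priors. Indeed, by the equivalence theorem, the design $\xi$ in the proof of Theorem 3 is Bayesian optimal for the prior density $g\cdot(w*\xi)$. Some regularity of the prior is therefore necessary in Theorem 2.

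These counts concern exact optimality and exact domination. High efficiency is much cheaper. The comparison leading to (3.2) shows that a grid of small spacing $\varepsilon$, with weights proportional to $s$, loses only $O(A^{-1}+\varepsilon^2)$ in the normalized average criterion. It has $O(A/\varepsilon)$ points. A numerical search that stops at a fixed efficiency bound need not reveal the quadratic law.

Several questions remain. For multiparameter models we have not shown that the lower constant $1/(4\sigma^2)$ is attained. This would require excluding winding numbers $\pm3,\pm5,\dots$ away from the ends of $I$, and our argument for that is special to Section 4.2. Theorem 3(b) also requires a slope prior with finite support. Finally, Theorem 2 does not cover models that violate (iii), such as the probit and exponential decay models.

## Appendix

Except in Proposition 3, we work along a bulk sequence, with the notation of Lemma 2. A statement about a compact set is meant for all sufficiently large $n$.

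Choose $y_0\in(0,\sigma/4)$ so that $\pm i\sigma$ are the only poles of $W$ with $|\operatorname{Im}t|\le\sigma+4y_0$. Put
$$K(t)=\frac1{4\sigma\sinh(\pi t/(4\sigma))},\qquad m(z)=\int K(v-z)\,d\xi(v),\qquad k=2r-2.$$
For $|y|<\sigma$, the function $m$ is meromorphic, real on the real axis, and bounded by $C/|y|$. Its poles are simple and are exactly the support points. By Lemma 2(c), $m\to is_0$ locally uniformly for $0<y<\sigma$.

**Proposition 1.** (a) *The function $u$ extends holomorphically to any compact subset of $|y|<2\sigma$, and tends to $0$ uniformly there.*

(b) *On compact subsets of $0<y<2y_0$,*
$$u(z-2i\sigma)=\alpha_1m^{(k)}+\alpha_0.\tag{A.1}$$
*Here $\alpha_0$ and $\alpha_1$ are functions of $(z,m,\dots,m^{(k-1)})$ that do not depend on the choice of origin. They are holomorphic for $z$ in any compact subset of $|y|<2y_0$ and for the other arguments near $(is_0,0,\dots,0)$. They converge uniformly to limits that do not depend on $z$. At $(is_0,0,\dots,0)$, these limits are $0$ and $-2i\,i^k\tau/s_0$, respectively, where $\tau>0$ is a constant.*

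*Proof.* Fix $L$, and choose $L'$ so that $L'-L$ exceeds the modulus of every pole of $W$. Let $\gamma_\varepsilon$ be obtained from $I$ by lowering the part $|\theta|\le L'$ to $\operatorname{Im}\theta=-\sigma+\varepsilon$ and joining it to the rest by vertical segments. By Lemma 2(c) and Cauchy's theorem,
$$u(z)=\kappa-\int_{\gamma_\varepsilon}\langle W(z-\theta),G(\theta)\rangle\,d\theta\tag{A.2}$$
for real $|z|<L$. The right side is holomorphic and locally uniformly bounded for $|x|<L$, $-2\sigma+\varepsilon<y<\varepsilon$. Reflection and Vitali's theorem give (a).

Since $K(t)-1/(\pi t)$ is holomorphic at $0$, we can write
$$W(t+i\sigma)=\sum_{j<r}(-1)^jP_jK^{(j)}(t)+R(t),$$
where $P_{r-1}\ne0$ and $R$ is holomorphic and exponentially decaying for $|\operatorname{Im}t|<2y_0$. Thus, for $0<y<2y_0$,
$$G(z-i\sigma)=\rho_A(z-i\sigma)\,\nabla\phi\Big(\sum_{j<r}P_jm^{(j)}(z)+\int R(v-z)\,d\xi(v)\Big).\tag{A.3}$$
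The last integral is holomorphic for $|y|<2y_0$ and tends to a constant.

In (A.2), replace $z$ by $z-2i\sigma$ with $\varepsilon<y<2y_0$, and raise the path to $\gamma_{2y_0}$. The only pole crossed is $\theta=z-i\sigma$. The principal part of $W(t-i\sigma)$ at $0$ is $\sum_j\bar P_jj!/(\pi t^{j+1})$, so the residue theorem gives
$$u(z-2i\sigma)=S(z)+2i\sum_{j<r}(-1)^j\langle\bar P_j,G^{(j)}(z-i\sigma)\rangle,\tag{A.4}$$
where
$$S(z)=\kappa-\int_{\gamma_{2y_0}}\langle W(z-2i\sigma-\theta),G(\theta)\rangle\,d\theta.$$
The function $S$ is holomorphic for $|x|<L$, $|y|<2y_0$, and tends to a constant. By (A.4), it does not depend on $L'$ or on the origin.

Substituting (A.3) in (A.4) gives (A.1). The derivative $m^{(k)}$ occurs only in the term $j=r-1$, and it occurs linearly. By homogeneity, its coefficient tends to $-2i(-1)^{r-1}\tau/s_0$, where
$$\tau=-\nabla^2\phi(M_0)[\bar P_{r-1},P_{r-1}]>0.$$
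Here $(-1)^{r-1}=i^k$. The limiting value of $\alpha_0$ is $0$, because $u\to0$ and $m\to is_0$. ∎

For real $t$, let $m_t$ solve (A.1) with its left side replaced by $0$, and with the same derivatives of orders $0,\dots,k-1$ as $m$ at $t+iy_0$. By continuous dependence for differential equations, $m_t$ exists on any compact rectangle in $|y|<2y_0$. It is continuous in $t$ and tends to $is_0$, uniformly for bounded $t$. Put
$$a_t(z)=u(z)\{m(z)-m_t(z)\}\{m(z)-\overline{m_t(\bar z)}\},\qquad a=a_0,\qquad\Delta=m-m_0.$$

The zeros of $u$ cancel the poles of $m^2$, so $a_t$ is holomorphic across the real axis. On that axis,
$$a_t=u\,|m-m_t|^2\ge cu\ge0.\tag{A.5}$$
Also, $a_t$ is locally uniformly bounded. This follows from $|a_t|\le C/y^2$ and the submean inequality for $\log|a_t|$.

Subtracting the equations for $m$ and $m_0$ gives
$$\Delta^{(k)}=\sum_{j<k}p_j\Delta^{(j)}+u(z-2i\sigma)/\alpha_1,\tag{A.6}$$
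where $\alpha_1$ is evaluated at $m$, and the $p_j$ are locally uniformly bounded for $0<y<2y_0$. By Gronwall's inequality,
$$|\Delta^{(j)}(z)|\le C\max_{\zeta\in\Gamma}|u(\zeta-2i\sigma)|,\qquad j<k,\tag{A.7}$$
for paths $\Gamma$ from $iy_0$ to $z$ of bounded length in a fixed compact subset of that strip.

We use the following standard facts [Hörmander (1994), Chapter III; Ransford (1995), Chapter 3]. Let $U_n$ be subharmonic on a domain and locally uniformly bounded above. Then either $U_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $U$. Along such a subsequence, $\limsup\max_KU_n\le\max_KU$ for compact $K$, and $\limsup U_n=U$ outside a polar set. Finally, a line with a polar set removed is non-thin at every point of the line.

**Proposition 2.** *We have $\lambda\to\infty$, and $\lambda^{-1}\log|u|\to|y|-2\sigma$ in $L^1_{\rm loc}(|y|<2\sigma)$.*

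*Proof.* Proposition 1(a) gives $\lambda\to\infty$. By (3.3), every subsequence has a further subsequence along which $\lambda^{-1}\log|u|$ converges to a subharmonic function $U\le0$. It is even in $y$ and not identically zero, so $U<0$. Put $\tilde U(z)=U(z-2i\sigma)$ for $0<y<2\sigma$, and $\tilde U=0$ on the real axis. We first show that
$$Y(x+iy)=U(x+iy)+\tilde U(x+i|y|)$$
is subharmonic for $|y|<2\sigma$.

Let $\tilde U_\varepsilon$ be obtained by replacing $\tilde U$, in $0<y<\varepsilon$, by the Poisson integral of its values on $y=0$ and $y=\varepsilon$. These functions are subharmonic for $y>0$ and decrease to $\tilde U$ as $\varepsilon\downarrow0$. Each of them extends harmonically across the real axis by odd reflection. On the axis it vanishes and has a negative $y$-derivative.

Fix a real point $x_0$. Take a small square with its base on the axis, centered at $x_0$, on which $\tilde U_\varepsilon$ decreases with $y$. In (A.7), use a fixed path from $iy_0$ to the top side of the square, continue along that side, and then go vertically down to $z$. On the first two parts $\tilde U\le-c$. Hence, for $z$ near $x_0$ with $y>0$,
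$$\limsup\lambda^{-1}\log|\Delta(z)|\le\max\{-c,\tilde U_\varepsilon(z)\}=\tilde U_\varepsilon(z).$$

By (A.5), the functions $\lambda^{-1}\log|a|$ do not tend to $-\infty$. Let $V$ be a subsequential limit. Almost everywhere near $x_0$,
$$V(x+iy)\le Y_\varepsilon(x+iy):=U(x+iy)+\tilde U_\varepsilon(x+i|y|).$$
On the real axis, (A.5) gives $V\ge U$ outside a polar set, and hence everywhere by non-thinness. So $Y_\varepsilon(x_0)=U(x_0)\le V(x_0)$, which is at most the mean of $Y_\varepsilon$ over any small disc centered at $x_0$. Thus $Y_\varepsilon$ is subharmonic across the axis, and so is its decreasing limit $Y$.

Since $U$ is even in $y$, we have $Y(z)=Y(z-2i\sigma)$ for $0<y<2\sigma$. Therefore $Y$ extends periodically to a nonpositive subharmonic function on $\mathbb C$. By Liouville's theorem it is a constant, say $-c_0$.

It follows that $U$ and $\tilde U$ are harmonic for $0<y<2\sigma$, with values in $[-c_0,0]$. Also $U=-c_0$ on the real axis. By upper semicontinuity, $U\to-c_0$ as $y\downarrow0$. Then $\tilde U\to0$, which means that $U\to0$ as $y\uparrow2\sigma$. A bounded harmonic function in a strip is determined by its boundary values, so $U=c_0(|y|/(2\sigma)-1)$. Finally, (3.3) gives $c_0=2\sigma$. ∎

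The next result compares a function with its derivatives outside a small set. Totik (2022) used Tolsa's results in a similar way for the critical points of polynomials.

**Proposition 3.** *Let $g_n$ be holomorphic on an open rectangle, let $\lambda_n\to\infty$, and suppose that $\lambda_n^{-1}\log|g_n|\to H=\operatorname{Re}(\alpha z)+\mathrm{const}$ in $L^1_{\rm loc}$. Then the following hold on every compact subrectangle.*

(a) *$g_n=e^{\lambda_nh_n}\prod_{l=1}^{N_n}(z-z_l)$, where $N_n=o(\lambda_n)$, $h_n$ is holomorphic, and $h_n'\to\alpha$ uniformly.*

(b) *$\lambda_n^{-1}\log|g_n|\to H$ in capacity.*

(c) *If $\alpha\ne0$, then $g_n^{(j)}/(\lambda_n^jg_n)\to\alpha^j$ in capacity for each $j$.*

*If the $g_n$ have no zeros, the convergence in* (b) *and* (c) *is uniform.*

*Proof.* Let the $z_l$ be the zeros in a slightly larger rectangle. Taking Laplacians shows that $N_n=o(\lambda_n)$. Hence $\lambda_n^{-1}\sum_l\log|z-z_l|\to0$ in $L^1$. The harmonic functions $\operatorname{Re}h_n$ then converge to $H$ locally uniformly, which gives (a).

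The set where $\prod_l|z-z_l|\le e^{-\varepsilon\lambda_n}$ has logarithmic capacity $e^{-\varepsilon\lambda_n/N_n}\to0$, and the product is at most $C^{N_n}$. This gives (b).

Since
$$\frac{g_n'}{\lambda_ng_n}=h_n'+\frac1{\lambda_n}\sum_l\frac1{z-z_l},$$
the case $j=1$ of (c) follows from (C3). It implies that $\lambda_n^{-1}\log|g_n'|\to H$ in measure. By Cauchy's estimates and the compactness of subharmonic functions, this convergence also holds in $L^1_{\rm loc}$. We can therefore repeat the argument for $g_n'$ and the higher derivatives, and multiply the results using (C2). If there are no zeros, the exceptional sets are eventually empty at each step. ∎

**Proposition 4.** (a) *We have $\lambda^{-1}\log|a|\to-2\sigma$ in $L^1_{\rm loc}(|y|<y_0)$. The counting measure of the support of $\xi$, divided by $\lambda$, converges vaguely to $dx/(2\pi)$.*

(b) *For each $L$, $\sup_{|t|\le L}|a_t/a-1|\to0$ in capacity for $|y|\le y_0/2$.*

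(c) *$-b/(\tau s_0^{-2}\lambda^ka)\to1$ in capacity for $0<y<y_0$.*

*In* (b) *and* (c), *the convergence is locally uniform on any open rectangle in which $a$ has no zeros.*

*Proof.* Use (A.7) with a horizontal segment followed by a vertical one. By Proposition 2, $\lambda^{-1}\log|\Delta|\le-y+o(1)$ locally uniformly for $0<y<y_0$. Conversely, (A.6) and Cauchy's estimates bound $|u(z-2i\sigma)|$ by a constant times the maximum of $|\Delta|$ on any fixed small disc around $z$. Thus no subsequence of $\lambda^{-1}\log|\Delta|$ tends to $-\infty$, and every subharmonic limit is at least $-y$. We conclude that
$$\lambda^{-1}\log|\Delta|\to-y=\operatorname{Re}(iz)\qquad\text{in }L^1_{\rm loc}(0<y<y_0).\tag{A.8}$$
For $y>0$ we have $a=u\Delta\,(2is_0+o(1))$. The first claim in (a) follows, using reflection and the local boundedness of $a$.

Now take Laplacians. The zero counting measure of $u$, divided by $\lambda$, tends to $dx/\pi$ on the real axis. That of $a$, divided by $\lambda$, tends to $0$. After two zeros of $u$ are removed at each support point, all remaining zeros of $u$ near the axis are zeros of $a$, with multiplicity. This proves the second claim.

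For (b), apply (A.7) along $y=y_0$. The initial data of $m_t$ and $m_0$ at $t+iy_0$ differ by at most $e^{-(y_0-o(1))\lambda}$. Both functions solve the same equation, so the same bound holds for $|m_t-m_0|$ on compact sets. Hence
$$|a_t-a|\le C|u|\,|y|^{-1}e^{-(y_0-o(1))\lambda}.$$
Proposition 2 and the submean inequality for $\log|a_t-a|$ give $|a_t-a|\le e^{-(2\sigma+y_0/3)\lambda}$ on compact subsets of $|y|\le y_0/2$. By Proposition 3(b), $|a|\ge e^{-(2\sigma+y_0/4)\lambda}$ outside a set whose capacity tends to $0$. This gives (b).

For (c), apply Proposition 3(c) to $\Delta$, using (A.8). By (A.6) and Proposition 1(b),
$$\frac{u(z-2i\sigma)}{\lambda^k\Delta(z)}\to-\frac{2i\tau}{s_0}\qquad\text{in capacity}.$$
Dividing by $a/(u\Delta)\to2is_0$ gives (c). The final statement follows from the last statement of Proposition 3, since $\Delta$ has no zeros where $a$ has none. ∎
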